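\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introques}{Question}
\renewcommand{\theintroques}{\Alph{introques}}
\newtheorem{introthm}[introques]{Theorem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GK}{GKdim}

\title[A Hopf algebra of cubic growth]{A Hopf algebra of cubic growth \\ that is not flat over a coideal subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group algebra of polynomial growth is flat over all of its coideal subalgebras, and its one-sided units are units. We show that both statements fail for Hopf algebras of polynomial growth. The counterexample is the Leavitt path algebra of the graph formed by two loops and an edge joining them, on which we construct a Hopf algebra structure from the Fibonacci fusion rule. It has Gelfand--Kirillov dimension three and bijective antipode, it is hereditary, and it is cosemisimple in characteristic different from two.
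\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Quantum homogeneous spaces for a Hopf algebra $H$ are described by its right coideal subalgebras $B$. Since the work of Takeuchi \cite{Tak79}, their theory has depended on knowing that $H$ is flat over $B$. Masuoka and Wigner \cite{MW94} proved flatness when $H$ is commutative. Skryabin proved it when $H$ is noetherian and residually finite-dimensional and $B$ is right noetherian \cite{Sk21}. Chirvasitu \cite{Ch14} proved it when $H$ is cosemisimple and $B$ is a Hopf subalgebra. Some hypothesis is needed, as the counterexamples of Schauenburg \cite{Sch00} and Skryabin \cite{Sk25} show. Those come from free constructions, with no control on growth.

A second finiteness property is closely tied to the first. A ring is \emph{directly finite} if $qp=1$ implies $pq=1$, and it is \emph{weakly finite} if all matrix rings over it are directly finite. Weak finiteness is the hypothesis under which Skryabin \cite{Sk07} extended the Nichols--Zoeller theorem \cite{NZ89}: a weakly finite Hopf algebra is free over each finite-dimensional right coideal subalgebra. For group algebras, weak finiteness is the subject of Kaplansky's direct finiteness problem. It was established for amenable groups by Ara, O'Meara and Perera \cite{AOP02} and for sofic groups by Elek and Szab\'o \cite{ES04}. The table below collects the basic cases.

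\begin{center}
\begin{tabular}{l||c|c}
Hopf algebra & flat over right coideal subalgebras & weakly finite\\
\hline\hline
finite-dimensional & yes & yes\\
\hline
commutative & yes & yes\\
\hline
noetherian, residually finite-dimensional & over the right noetherian ones & yes\\
\hline
group algebra of subexponential growth & yes & yes
\end{tabular}
\end{center}

In the last row a growth condition alone gives both properties (see Remark~\ref{rem:groups}). This raises the following question, which as far as we know is not answered in the literature.

\begin{introques}\label{ques}
Let $H$ be a Hopf algebra of finite Gelfand--Kirillov dimension with bijective antipode. Is $H$ flat over its right coideal subalgebras? Is $H$ weakly finite?
\end{introques}

We answer both parts in the negative with a single example. Let $\kk$ be a field containing a root of $x^2-x-1$, for instance any algebraically closed field. Let $L_\kk(E)$ be the Leavitt path algebra of the graph
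\[
E:\qquad\qquad \xymatrix{0\ar@(ul,dl)[]_{e_b}\ar[r]^{e_a} & 1\ar@(ur,dr)[]^{e_c}}
\]

\begin{introthm}[Theorems~\ref{thm:hopf} and \ref{thm:leavitt}]
There is a Hopf algebra $H$ with bijective antipode that is isomorphic to $L_\kk(E)$ as an algebra. It is hereditary and $\GK H=3$. As a coalgebra, $H$ is the direct sum of the Hopf algebra of functions on $\mathbb Z/2$ and one matrix coalgebra of each size $3,4,5,\dots$. In particular, $H$ is cosemisimple if $\operatorname{char}\kk\neq2$.
\end{introthm}

\begin{introthm}[Theorem~\ref{thm:flat}]
The Hopf algebra $H$ has right coideal subalgebras $B$ and $B'$, both isomorphic to
\[
\kk\langle a,b,c\rangle/(aa,\ ab,\ bc,\ ca,\ cb),
\]
such that $H$ is not flat as a right $B$-module and is not flat as a left $B'$-module.
\end{introthm}

\begin{introthm}[Theorem~\ref{thm:df}]
There are $p,q\in H$ with $qp=1$ and $pq\neq1$. Every algebra map from $H$ to a directly finite algebra factors through a quotient $H\to\kk[z^{\pm1}]$.
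\end{introthm}

The construction follows the pattern of Manin \cite{Ma18} and of Faddeev, Reshetikhin and Takhtajan \cite{FRT}: the relations of $H$ say that certain linear maps are morphisms of comodules. Our maps express the Fibonacci rule $\tau\otimes\tau=\mathbf 1\oplus\tau$ on the paths of a quiver with two vertices. On their own, they lead to the $13$-dimensional weak Hopf algebra of B\"ohm and Szlach\'anyi \cite{BS96}, which is a face algebra in the sense of Hayashi \cite{Ha99}. We obtain an ordinary Hopf algebra by adjoining the symmetry that exchanges the two vertices. The category behind this procedure is the free product of the Fibonacci category with $\mathbb Z/2$. It is familiar in subfactor theory from the Fuss--Catalan algebras of Bisch and Jones \cite{BJ97}, and was studied by Izumi, Morrison and Penneys \cite{IMP16}. Growth is polynomial because the adjacency matrix of the quiver, multiplied by the matrix of the exchange, is unipotent. We use no results on these categories, and the construction is carried out directly with generators and relations.

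Our example does not decide whether a Hopf algebra of finite Gelfand--Kirillov dimension is always flat over its \emph{Hopf} subalgebras; see Remark~\ref{rem:open}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Paths in the Fibonacci quiver}

We fix a field $\kk$ and an element $\alpha\in\kk$ with $\alpha^2=\alpha+1$. Then $\alpha\neq0,1$ and $(1-\alpha)^{-1}=-\alpha$. Algebras and subalgebras are unital. A subalgebra $B$ of a Hopf algebra $H$ is a \emph{right coideal subalgebra} if $\Delta(B)\subseteq B\otimes H$. Paths in a quiver are composed from left to right. A linear map between spaces with given bases is identified with its matrix, so it can be multiplied with matrices over any algebra.

In this section we count the words that will index a basis of $H$ (Lemma~\ref{lem:broken}). We then verify the identities that will make the relations of $H$ consistent (Lemma~\ref{lem:assoc}).

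\subsection{Paths and broken words}

Let $Q$ be the quiver with vertices $0,1$ and arrows
\[
a\colon0\to0,\qquad b\colon0\to1,\qquad c\colon1\to0 .
\]
We write $s$ and $t$ for source and target, $Q_n$ for the set of paths of length $n$, and $\kk Q_n$ for its span. The trivial paths are $[0]$ and $[1]$. Thus
\[
Q_2=\{aa,\ ab,\ bc,\ ca,\ cb\}.
\]
The \emph{weight} of a path is the integer $t-s$, so $\wt(a)=0$, $\wt(b)=1$ and $\wt(c)=-1$. Apart from this, vertices are added modulo $2$.

\begin{defn}
A \emph{word} is any finite sequence $v=v_1\cdots v_n$ of the letters $a,b,c$. Its \emph{pattern} is the set of indices $i$ with $v_iv_{i+1}\in Q_2$. A word is \emph{broken} if its pattern is empty.
\end{defn}

\begin{lemma}\label{lem:broken}
For $n\geq1$ there are exactly $n+2$ broken words of length $n$, namely $b^n$, $c^n$, and $b^iac^j$ with $i+j=n-1$.
\end{lemma}

\begin{proof}
The words of length two that are not paths are $ac$, $ba$, $bb$ and $cc$. So in a broken word the letter $b$ may be followed by $a$ or $b$, while $a$ and $c$ may only be followed by $c$.
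\end{proof}

\subsection{Two contractions}

Define linear maps $\pi\colon\kk Q_2\to\kk Q_0$ and $\mu\colon\kk Q_2\to\kk Q_1$ by
\[
\begin{array}{c||c|c|c|c|c}
 & aa & bc & ab & ca & cb\\
\hline\hline
\pi & [0] & [0] & 0 & 0 & (1-\alpha)[1]\\
\hline
\mu & \alpha a & a & b & c & 0
\end{array}
\]
Both maps preserve sources and targets, hence also weights. Since $\alpha\neq1$, the map
\[
\Phi=(\pi,\mu)\colon\kk Q_2\longrightarrow\kk Q_0\oplus\kk Q_1
\]
is an isomorphism of $\kk Q_0$-bimodules. For $\theta\in\{\pi,\mu\}$ and $xyz\in Q_3$, put $(\theta\otimes1)(xyz)=\theta(xy)z$ and $(1\otimes\theta)(xyz)=x\theta(yz)$, with products taken in the path algebra of $Q$.

The next lemma is the associativity of the Fibonacci fusion rule, written in our coordinates.

\begin{lemma}\label{lem:assoc}
The following identities hold on $\kk Q_3$:
\begin{align*}
\pi(1\otimes\mu)&=\pi(\mu\otimes1),\\
1\otimes\pi&=\mu(\mu\otimes1)-\alpha\,(\pi\otimes1),\\
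\mu(1\otimes\mu)&=\alpha\,\mu(\mu\otimes1)-\alpha\,(\pi\otimes1).
\end{align*}
\end{lemma}

\begin{proof}
The six maps take the following values on the eight paths of length three.
\[
\begin{array}{c||c|c|c|c|c|c|c|c}
 & aaa & abc & bca & aab & bcb & caa & cbc & cab\\
\hline\hline
\pi(\mu\otimes1) & \alpha[0] & [0] & [0] & 0 & 0 & 0 & 0 & (1-\alpha)[1]\\
\pi(1\otimes\mu) & \alpha[0] & [0] & [0] & 0 & 0 & 0 & 0 & (1-\alpha)[1]\\
\hline
\pi\otimes1 & a & 0 & a & b & b & 0 & (1-\alpha)c & 0\\
\mu(\mu\otimes1) & \alpha^2a & a & \alpha a & \alpha b & b & c & 0 & 0\\
\hline
1\otimes\pi & a & a & 0 & 0 & (1-\alpha)b & c & c & 0\\
\mu(1\otimes\mu) & \alpha^2a & \alpha a & a & b & 0 & \alpha c & c & 0
\end{array}
\]
The identities follow column by column from $\alpha^2-\alpha=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the Hopf algebra}

We now define $H$ and find a basis for it (Proposition~\ref{prop:basis}). The basis gives the Hopf structure and the growth (Theorem~\ref{thm:hopf}). After that we identify the underlying algebra (Theorem~\ref{thm:leavitt}).

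\subsection{Presentation and basis}

Let $\Gamma$ be the quiver with vertices $0,1$ and with nine arrows
\[
u_{xy}\colon\ s(x)+s(y)\longrightarrow t(x)+t(y),\qquad x,y\in\{a,b,c\}.
\]
Let $f_0,f_1$ be the vertex idempotents of the path algebra $\kk\Gamma$, so that $f_0+f_1=1$ and
\begin{equation}\label{eq:idem}
u_{xy}=f_{s(x)+s(y)}\,u_{xy}\,f_{t(x)+t(y)} .
\end{equation}
For words $v,w$ of the same length $n\geq1$, write $u_{v,w}=u_{v_1w_1}\cdots u_{v_nw_n}$.

\begin{lemma}\label{lem:pattern}
The product $u_{v,w}$ is a path of $\Gamma$ if $v$ and $w$ have the same pattern. Otherwise it is zero in $\kk\Gamma$.
\end{lemma}

\begin{proof}
The arrows $u_{xy}$ and $u_{x'y'}$ are composable exactly when $t(x)+s(x')=t(y)+s(y')$ modulo $2$. This says that $xx'$ and $yy'$ are both paths of $Q$, or that neither is.
\end{proof}

Consider the square matrices
\[
U_0=\begin{pmatrix}f_0&f_1\\ f_1&f_0\end{pmatrix},\qquad U_n=(u_{v,w})_{v,w\in Q_n}\quad(n\geq1),
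\]
where $U_0$ is indexed by $Q_0$. We abbreviate $U=U_1$.

\begin{defn}
Let $H$ be the quotient of $\kk\Gamma$ by the entries of the matrix relations
\begin{equation}\label{eq:rel}
\pi\,U_2=U_0\,\pi,\qquad \mu\,U_2=U_1\,\mu .
\end{equation}
\end{defn}

Since $\Phi$ is invertible, these relations are equivalent to
\begin{equation}\label{eq:reduce}
U_2=\Phi^{-1}(U_0\oplus U_1)\,\Phi .
\end{equation}

We use the following case of Bergman's diamond lemma \cite{Be78}, in its form for path algebras. Suppose that certain paths of length two are declared reducible, and that each is set equal to a linear combination of shorter paths with the same endpoints. Suppose also that, for each path of length three with two reducible subpaths, the two possible reductions can be continued to a common result. Then the paths with no reducible subpath form a basis of the quotient algebra.

\begin{proposition}\label{prop:basis}
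The elements $f_0$, $f_1$, together with the $u_{v,w}$ for broken words $v,w$ of equal positive length, form a basis of $H$.
\end{proposition}

\begin{proof}
Declare the entries of $U_2$ reducible, and reduce them by \eqref{eq:reduce}. Because $\Phi$ and $\Phi^{-1}$ preserve endpoints in $Q$, each entry is replaced by a combination of shorter paths with the same endpoints in $\Gamma$. By Lemma~\ref{lem:pattern}, the paths with no reducible subpath are those in the statement, and the paths of length three with two reducible subpaths are the entries of $U_3$.

Reduce the first two factors in every entry of $U_3$. By \eqref{eq:idem}, the entry of $U_0$ in position $(s(x),s(y))$ acts as the identity on the left of $u_{xy}$. The result is therefore
\[
\Phi_L^{-1}(U_1\oplus U_2)\,\Phi_L,\qquad \Phi_L=(\pi\otimes1,\ \mu\otimes1)\colon\kk Q_3\xrightarrow{\ \sim\ }\kk Q_1\oplus\kk Q_2 .
\]
Reducing the block $U_2$ in turn gives $\Psi_L^{-1}(U_1\oplus U_0\oplus U_1)\Psi_L$, where
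\[
\Psi_L=\bigl(\pi\otimes1,\ \pi(\mu\otimes1),\ \mu(\mu\otimes1)\bigr).
\]
If we begin with the last two factors instead, the same computation gives $\Psi_R^{-1}(U_1\oplus U_0\oplus U_1)\Psi_R$, where
\[
\Psi_R=\bigl(1\otimes\pi,\ \pi(1\otimes\mu),\ \mu(1\otimes\mu)\bigr).
\]
By Lemma~\ref{lem:assoc} we have $\Psi_R=T\Psi_L$ with
\[
T=\begin{pmatrix}-\alpha I_3&0&I_3\\ 0&I_2&0\\ -\alpha I_3&0&\alpha I_3\end{pmatrix}.
\]
The matrix $T$ is invertible and commutes with $U_1\oplus U_0\oplus U_1$. So the two results coincide, and the diamond lemma applies.
\end{proof}

\subsection{Comultiplication and antipode}

For square matrices $M,N$ over $H$ of the same size, let $M\mathbin{\dot\otimes}N$ be the matrix over $H\otimes H$ with entries $\sum_l M_{il}\otimes N_{lj}$.

\begin{lemma}\label{lem:bialgebra}
The algebra $H$ is a bialgebra with
\[
\Delta(U_0)=U_0\mathbin{\dot\otimes}U_0,\qquad \Delta(U)=U\mathbin{\dot\otimes}U,\qquad \varepsilon(U_0)=I_2,\qquad\varepsilon(U)=I_3 .
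\]
For any words $v,w$ of equal positive length we have
\begin{equation}\label{eq:delta}
\Delta(u_{v,w})=\sum_z u_{v,z}\otimes u_{z,w},
\end{equation}
where $z$ runs over the words with the same length and pattern as $v$.
\end{lemma}

\begin{proof}
The elements $\Delta(f_i)=\sum_{j+l=i}f_j\otimes f_l$ are complementary idempotents. The term $u_{xz}\otimes u_{zy}$ is fixed on the left by $f_{s(x)+s(z)}\otimes f_{s(z)+s(y)}$, hence by $\Delta(f_{s(x)+s(y)})$. Likewise it is fixed on the right by $\Delta(f_{t(x)+t(y)})$. So the formulas define an algebra map $\Delta\colon\kk\Gamma\to H\otimes H$, and \eqref{eq:delta} follows from Lemma~\ref{lem:pattern}.

In particular $\Delta(U_2)=U_2\mathbin{\dot\otimes}U_2$. Applying \eqref{eq:rel} in each tensor factor, we get
\[
\pi\,\Delta(U_2)=(U_0\pi)\mathbin{\dot\otimes}U_2=U_0\mathbin{\dot\otimes}(\pi U_2)=\Delta(U_0)\,\pi ,
\]
and similarly for $\mu$. Thus $\Delta$ descends to $H$. The map $\varepsilon$ respects \eqref{eq:idem}, and it sends $U_0$, $U_1$, $U_2$ to identity matrices, so it also descends to $H$. Coassociativity and the counit axiom hold on the generators.
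\end{proof}

Put $\bar a=a$, $\bar b=c$, $\bar c=b$, and put $\lambda_a=\lambda_c=1$, $\lambda_b=-\alpha$.

\begin{lemma}\label{lem:inverse}
The matrix $U$ is invertible over $H$, and $(U^{-1})_{xy}=\lambda_x\lambda_y^{-1}u_{\bar y\bar x}$.
\end{lemma}

\begin{proof}
With rows and columns ordered as $a,b,c$, let
\[
J=\begin{pmatrix}1&0&0\\0&0&1\\0&1-\alpha&0\end{pmatrix},\qquad
J^{-1}=\begin{pmatrix}1&0&0\\0&0&-\alpha\\0&1&0\end{pmatrix}.
\]
The nonzero entries of both matrices lie in positions $(x,x')$ with $xx'\in Q_2$.

The columns of $U_0$ sum to $1$, so \eqref{eq:rel} gives $(1,1)\pi U_2=(1,1)\pi$. The entry of the row vector $(1,1)\pi$ at $xx'$ is $J_{xx'}$. Hence
\[
\sum_{x,x'}u_{xy}J_{xx'}u_{x'y'}=J_{yy'}
\]
whenever $yy'\in Q_2$. If $yy'\notin Q_2$, both sides vanish by Lemma~\ref{lem:pattern}. Therefore $U^{\mathsf T}JU=J$.

Next let $\omega=aa-\alpha\,bc+cb\in\kk Q_2$. Its coefficients are the entries of $J^{-1}$, and
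\[
\Phi(\omega)=(1-\alpha)\bigl([0]+[1],\,0\bigr).
\]
The rows of $U_0$ sum to $1$, so \eqref{eq:reduce} gives $U_2\omega=\omega$. Together with Lemma~\ref{lem:pattern}, this says that $UJ^{-1}U^{\mathsf T}=J^{-1}$.

Thus $J^{-1}U^{\mathsf T}J$ is a two-sided inverse of $U$. Its entries are as stated.
\end{proof}

Let $D=\kk f_0\oplus\kk f_1$. For $n\geq1$, let $C_n$ be the span of the $u_{v,w}$ with $v,w$ broken of length $n$.

\begin{thm}\label{thm:hopf}
The bialgebra $H$ has the following properties.
\begin{enumerate}
\item As a coalgebra, $H=D\oplus\bigoplus_{n\geq1}C_n$. Here $D$ is the Hopf algebra of functions on $\mathbb Z/2$, and $C_n$ is a matrix coalgebra of size $n+2$. If $\operatorname{char}\kk\neq2$, then $H$ is cosemisimple.
\item $H$ is a Hopf algebra. Its antipode is bijective and is determined by $S(f_i)=f_i$ and $S(u_{xy})=\lambda_x\lambda_y^{-1}u_{\bar y\bar x}$.
\item $\GK H=3$.
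\end{enumerate}
\end{thm}

\begin{proof}
(1): The decomposition follows from Proposition~\ref{prop:basis}, Lemma~\ref{lem:broken} and \eqref{eq:delta}. In characteristic different from $2$, the space $D$ is spanned by the grouplike elements $1$ and $f_0-f_1$.

(2): Let $W_n=(u_{v,w})$ be the matrix indexed by all words of length $n$. It is the product, over $i=1,\dots,n$, of the matrices $I_3^{\otimes(i-1)}\otimes U\otimes I_3^{\otimes(n-i)}$. So $W_n$ is invertible by Lemma~\ref{lem:inverse}. By Lemma~\ref{lem:pattern} it is block diagonal with respect to patterns. Hence its block $M_n$ indexed by the broken words is invertible.

Define a linear map $S$ by $S|_D=\id$ and $S(M_n)=M_n^{-1}$, entry by entry. By (1), this map is a two-sided convolution inverse of $\id_H$. Since $M_1=U$, its values on the generators are given by Lemma~\ref{lem:inverse}. The algebra endomorphism $S^2$ multiplies every generator by a nonzero scalar, so it acts diagonally and invertibly on the basis. Therefore $S$ is bijective.

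(3): Let $V=D\oplus C_1$, a generating subspace that contains $1$. Reductions do not increase length, so $V^n=D\oplus C_1\oplus\dots\oplus C_n$. Thus
\[
\dim V^n=2+\sum_{m=1}^n(m+2)^2 ,
\]
which is a cubic polynomial in $n$.
\end{proof}

\begin{remark}
We have $S^2(u_{xy})=(-\alpha)^{\wt(x)-\wt(y)}u_{xy}$. In positive characteristic $\alpha$ is a root of unity, so the antipode has finite order.
\end{remark}

\subsection{Identification with a Leavitt path algebra}

Let $E$ be the graph in the Introduction, with edges $e_b\colon0\to0$, $e_a\colon0\to1$ and $e_c\colon1\to1$. Recall from \cite{AAS17} that $L_\kk(E)$ is the path algebra of the double of $E$, with reversed edges $e_x^*$ and vertex idempotents $f_0,f_1$, modulo the relations
\begin{equation}\label{eq:CK}
\begin{gathered}
e_b^*e_b=f_0,\qquad e_a^*e_a=e_c^*e_c=f_1,\qquad e_x^*e_y=0\quad(x\neq y),\\
e_ae_a^*+e_be_b^*=f_0,\qquad e_ce_c^*=f_1 .
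\end{gathered}
\end{equation}
It is $\mathbb Z$-graded by $\deg e_x=1$ and $\deg e_x^*=-1$. We need two facts about Leavitt path algebras of finite graphs. A graded algebra map out of such an algebra is injective if it kills no vertex idempotent \cite[Theorem 4.8]{To07}. Also, such an algebra is hereditary \cite[Theorem 3.5]{AMP07}.

For $yy'\in Q_2$, write
\[
\pi(yy')=\pi_0(yy')[0]+\pi_1(yy')[1],\qquad \mu(yy')=\sum_z\mu_z(yy')\,z .
\]

\begin{lemma}\label{lem:products}
For every $yy'\in Q_2$, the following hold in $H$:
\begin{enumerate}
\item $(1-\alpha)\,u_{cy}u_{by'}=\pi_0(yy')f_1+\pi_1(yy')f_0$;
\item $(1-\alpha)\,u_{by}u_{cy'}=\sum_z\mu_z(yy')u_{az}-\alpha\bigl(\pi_0(yy')f_0+\pi_1(yy')f_1\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is row $[1]$ of $\pi U_2=U_0\pi$. Row $[0]$ of that relation and row $a$ of $\mu U_2=U_1\mu$ read
\begin{align*}
u_{ay}u_{ay'}+u_{by}u_{cy'}&=\pi_0(yy')f_0+\pi_1(yy')f_1,\\
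\alpha\,u_{ay}u_{ay'}+u_{by}u_{cy'}&=\textstyle\sum_z\mu_z(yy')u_{az}.
\end{align*}
Subtracting $\alpha$ times the first equation from the second gives (2).
\end{proof}

\begin{thm}\label{thm:leavitt}
There is an algebra isomorphism $L_\kk(E)\to H$ given by
\[
f_i\mapsto f_i,\qquad e_x\mapsto u_{bx},\qquad e_x^*\mapsto S(u_{xb}).
\]
In particular, $H$ is hereditary.
\end{thm}

\begin{proof}
The proposed images of $e_a^*$, $e_b^*$, $e_c^*$ are $-\alpha^{-1}u_{ca}$, $u_{cc}$, $-\alpha^{-1}u_{cb}$. By \eqref{eq:idem}, the images of all six edges have the required endpoints.

By Lemma~\ref{lem:products}(1),
\[
u_{cc}u_{bb}=f_0,\qquad u_{ca}u_{ba}=u_{cb}u_{bc}=-\alpha f_1,\qquad u_{ca}u_{bb}=u_{cc}u_{ba}=0 .
\]
The other four products $u_{cy}u_{by'}$ vanish by Lemma~\ref{lem:pattern}. This gives the first line of \eqref{eq:CK}. The antipode axiom gives $\sum_xu_{bx}S(u_{xb})=1$, and multiplying this on the left by $f_0$ and by $f_1$ gives the second line. So the map is well defined.

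Its image contains $D$ and all $u_{bx}$ and $u_{cx}$. Since $\mu$ is surjective, Lemma~\ref{lem:products}(2) shows that the image also contains all $u_{az}$. Hence the map is surjective.

The relations \eqref{eq:rel} are homogeneous for the grading with $\deg f_i=0$ and $\deg u_{xy}=\wt(x)$, because $\pi$ and $\mu$ preserve weights. Our map respects this grading, and $f_0,f_1$ are nonzero in $H$ by Proposition~\ref{prop:basis}. Hence the map is injective.
\end{proof}

From now on we identify $e_x$ and $e_x^*$ with their images in $H$.

\begin{remark}
Hong and Szyma\'nski \cite{HS02} showed that the $C^*$-algebra of $E$ is the $C^*$-algebra of the quantum group $SU_q(2)$ for $0<q<1$. The Hopf algebra $\mathcal O(SL_q(2))$ also has cubic growth, but it is a noetherian domain, so it is not isomorphic to $H$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Failure of flatness and of direct finiteness}

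In this section we answer the two parts of Question~\ref{ques} and compare the outcome with the case of groups.

\subsection{Coideal subalgebras}

Let $B$ be the subalgebra of $H$ generated by the row $u_{ba},u_{bb},u_{bc}$ of $U$. Let $B'$ be the subalgebra generated by the row $u_{ca},u_{cb},u_{cc}$.

\begin{lemma}\label{lem:B}
Both $B$ and $B'$ are right coideal subalgebras of $H$. The maps $x\mapsto u_{bx}$ and $x\mapsto u_{cx}$ identify each of them with
\[
\kk\langle a,b,c\rangle/(aa,\ ab,\ bc,\ ca,\ cb).
\]
\end{lemma}

\begin{proof}
We have $\Delta(u_{bx})=\sum_zu_{bz}\otimes u_{zx}\in B\otimes H$, so $B$ is a right coideal subalgebra. A word $w$ of length $n$ in the generators is sent to $u_{b^n,w}$. The word $b^n$ is broken. So this element is zero if $w$ is not broken, by Lemma~\ref{lem:pattern}, and is a basis element of $C_n$ otherwise. Thus $1$ and the images of the nonempty broken words form a basis of $B$. The same words form a basis of the displayed monomial algebra. For $B'$, replace $b^n$ by $c^n$.
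\end{proof}

\begin{thm}\label{thm:flat}
The Hopf algebra $H$ is not flat as a right $B$-module, and it is not flat as a left $B'$-module.
\end{thm}

\begin{proof}
Let $I$ be the left annihilator of $u_{ba}$ in $B$. Multiplication on the right by $a$ kills the broken words ending in $a$ or $c$. It sends the remaining broken words, and the empty word, to distinct broken words. So Lemma~\ref{lem:B} gives $I=Bu_{ba}+Bu_{bc}$, and \eqref{eq:idem} then gives
\[
HI\subseteq Hf_1 .
\]
Suppose that $H$ is flat as a right $B$-module. Applying $H\otimes_B-$ to the exact sequence of left $B$-modules
\[
0\longrightarrow I\longrightarrow B\xrightarrow{\ \cdot\,u_{ba}\ }B
\]
shows that the left annihilator of $u_{ba}$ in $H$ equals $HI$. However, $u_{cc}u_{ba}=0$ by Lemma~\ref{lem:products}(1). The element $u_{cc}=u_{cc}f_0$ is nonzero, so it does not lie in $Hf_1$. This is a contradiction.

Similarly, the right annihilator of $u_{ca}$ in $B'$ is $I'=u_{ca}B'+u_{cb}B'$, and $I'H\subseteq f_1H$. If $H$ were flat as a left $B'$-module, the right annihilator of $u_{ca}$ in $H$ would be $I'H$. But $u_{ca}u_{bb}=0$, and $u_{bb}=f_0u_{bb}$ is nonzero.
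\end{proof}

\begin{cor}
The Hopf algebra $H\otimes H$, which has Gelfand--Kirillov dimension six, is neither left nor right flat over its right coideal subalgebra $B\otimes B'$.
\end{cor}

\begin{proof}
The algebra $B\otimes B'$ is free over $B\otimes1$. So right flatness over $B\otimes B'$ would imply right flatness over $B\otimes1$. As a right module over $B\otimes1$, the space $H\otimes H$ is a direct sum of copies of $H$, and this is not flat by Theorem~\ref{thm:flat}. For the left side, use $1\otimes B'$.
\end{proof}

\begin{remark}
The comultiplication restricts to a coaction of $H$ on the quadratic algebra $B$ that preserves its grading. The coefficients $u_{xy}$ of this coaction generate $H$, by Lemma~\ref{lem:products}(1). Thus $H$ is a quotient of Manin's universal bialgebra of $B$ \cite{Ma18}.
\end{remark}

\subsection{One-sided inverses}

\begin{thm}\label{thm:df}
Let $p=e_a+e_b$ and $q=e_a^*+e_b^*$.
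\begin{enumerate}
\item We have $qp=1$ and $pq=1-f_1\neq1$. So $H$ is not directly finite, and in particular it is not weakly finite.
\item We have $H/Hf_1H\cong\kk[z^{\pm1}]$. Every algebra map from $H$ to a directly finite algebra factors through this quotient.
\end{enumerate}
\end{thm}

\begin{proof}
(1): By \eqref{eq:CK}, we have $qp=e_a^*e_a+e_b^*e_b=f_1+f_0=1$. The edges $e_a$ and $e_b$ have different targets, so $e_ae_b^*=e_be_a^*=0$. Hence $pq=e_ae_a^*+e_be_b^*=f_0$.

(2): Setting $f_1=0$ kills $e_a$, $e_a^*$, $e_c$ and $e_c^*$. The relations \eqref{eq:CK} then say only that $e_b$ and $e_b^*$ are mutually inverse. A map to a directly finite algebra sends $pq$ to $1$, so it kills $f_1$.
\end{proof}

\begin{remark}
The span of $u_{ba},u_{bb},u_{bc}$ is a right coideal of $H$ that is stable under left multiplication by $D$. It is therefore a relative Hopf module of dimension three over the two-dimensional Hopf subalgebra $D$. So the freeness of relative Hopf modules in the Nichols--Zoeller theorem \cite{NZ89} does not extend to Hopf algebras of polynomial growth.
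\end{remark}

\subsection{Comparison with groups}

\begin{remark}\label{rem:groups}
Let $G$ be a group whose finitely generated subgroups have subexponential growth. Then $G$ is amenable, so $\kk G$ is weakly finite by \cite{AOP02}. The right coideal subalgebras of $\kk G$ are the monoid algebras $\kk M$ of the submonoids $M\subseteq G$. Such a monoid contains no free submonoid of rank two, so it satisfies the left and right Ore conditions. If $G_M$ is the subgroup generated by $M$, then $\kk G_M$ is a two-sided Ore localization of $\kk M$, and $\kk G$ is free over $\kk G_M$. Hence $\kk G$ is flat over $\kk M$ on both sides. This justifies the last row of the table in the Introduction.
\end{remark}

\begin{remark}\label{rem:open}
Tensoring $H$ with a polynomial Hopf algebra gives negative answers to Question~\ref{ques} in every integer Gelfand--Kirillov dimension $d\geq3$. We do not know whether there are counterexamples in smaller dimension. We also do not settle Montgomery's question \cite[Question 3.5.4]{Mo93}, on faithful flatness over Hopf subalgebras, for Hopf algebras of finite Gelfand--Kirillov dimension. Our example gives no information on it when $\operatorname{char}\kk\neq2$, since $H$ is then cosemisimple and \cite{Ch14} applies.
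\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
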